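\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\Large A short proof of sharp global well-posedness for non-elliptic derivative Schr\"odinger equations in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of B.~Wang's sharp global well-posedness theorems for non-elliptic derivative Schr\"odinger equations with small data in $M^s_{2,1}(\R^n)$, including the space-time bounds, the uniqueness class and the ill-posedness below the threshold. The iteration uses a single norm, built from the local conservation of mass. Gabor frames, resolvent estimates and mixed smoothing--maximal estimates are not needed. The same argument gives sharp global well-posedness in $M^s_{2,1}$ for cubic nonlinearities in 2D, a case excluded from those theorems.
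\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{align}
\ii u_t-\Delta_\pm u=F(u,\bar u,\nabla u,\nabla\bar u),\qquad u(0)=u_0, \label{dnls}
\end{align}
on $\R\times\R^n$. Here $\Delta_\pm=\sum_{j=1}^n\varepsilon_j\partial_j^2$ with arbitrary signs $\varepsilon_j=\pm1$, and for an integer $m\ge2$,
\begin{align}
F(z)=\sum_{|\beta|\ge m+1}c_\beta z^\beta,\qquad z\in\mathbb{C}^{2n+2},\quad |c_\beta|\le C^{|\beta|}. \label{series}
\end{align}
One derivative less is required of the data for the model equation
\begin{align}
\ii u_t-\Delta_\pm u=\vec\lambda\cdot\nabla(|u|^{2\kappa}u)+\mu|u|^{2\nu}u,\qquad u(0)=u_0, \label{model}
\end{align}
in which $\vec\lambda\in\mathbb{C}^n$, $\mu\in\mathbb{C}$, and $\kappa,\nu$ are positive integers. The Schr\"odinger map equation in stereographic coordinates, elliptic or not, is an instance of \eqref{dnls} with $m=2$.

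Kenig, Ponce and Vega \cite{KPV93,KPV98} developed the local theory of \eqref{dnls} from the local smoothing effect. Wang, Han and Huang \cite{WHH} combined this effect with the frequency-uniform decomposition and constructed small global solutions in modulation spaces. Wang \cite{W} then found the sharp indices in the scale $M^s_{2,1}$, namely $1/2\kappa$ for \eqref{model} and $1+1/m$ for \eqref{dnls}. His proof iterates simultaneously in smoothing, maximal and Strichartz norms, and therefore needs Duhamel estimates that pass from one family of norms to another. Four of these come from \cite{WHH}. The endpoint one, which is needed for cubic terms, is obtained from an analysis of the resolvent together with estimates based on Gabor frames.

Another line of work derives bilinear estimates from conservation laws. See Planchon and Vega \cite{PV}, Colliander, Grillakis and Tzirakis \cite{CGT}, Ifrim and Tataru \cite{IT}, and the div-curl method of Zhou and his collaborators \cite{WZ,TZ}. By such methods Ifrim, Pineau and Tataru \cite{IPT} obtained small global solutions of cubic non-elliptic equations, even quasilinear ones. Their data lie in Sobolev spaces strictly smaller than the spaces considered here. For the elliptic equation, Bejenaru \cite{Be} recently constructed a refinement of $V^2_\Delta$ which carries the bilinear $L^2$ estimate without loss and whose dual serves as a space of forcing terms.

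In this paper we prove Theorems 1.1 and 1.2 of \cite{W} using only the conservation law for the mass and the decay of the free kernel. On cubes of unit size in frequency, this conservation law directly supplies a resolution space with lossless bilinear estimates. The outside tools are the inequalities of H\"older, Young, Bernstein and Hardy--Littlewood--Sobolev, and Riesz--Thorin interpolation.

\subsection{Notation}

For $k\in\Z^n$ let $|k|=\max_j|k_j|$, and let $\langle\cdot\rangle=1+|\cdot|$. Fix a smooth $\sigma$ supported in $[-1,1]^n$ with $\sum_k\sigma(\cdot-k)=1$, and set
$$
\Box_k=\mathscr{F}^{-1}\sigma(\cdot-k)\mathscr{F},\qquad \|f\|_{M^s_{2,1}}=\sum_{k\in\Z^n}\langle k\rangle^s\|\Box_kf\|_2 .
$$
Let $P_k=\mathscr{F}^{-1}\chi(\cdot-k)\mathscr{F}$, where $\chi$ is real, smooth, supported in $[-2,2]^n$ and equal to $1$ on $[-1,1]^n$. The kernels of $\Box_k$, $P_k$ and $\langle k\rangle^{-1}\partial_jP_k$ are bounded in $L^1$ uniformly in $k$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Bernstein's inequality states that $\|f\|_\infty\lesssim\|f\|_2$ if the spectrum lies in a cube of side $4$.

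We abbreviate $L^p_{x_j}L^q_{(x_i)_{i\ne j},t}$ to $L^{p,q}_j$, and write $|\xi|^2_\pm=\sum_j\varepsilon_j\xi_j^2$ and
$$
L=\partial_t+\ii\Delta_\pm,\qquad S(t)=\mathscr{F}^{-1}e^{\ii t|\xi|_\pm^2}\mathscr{F},\qquad \mathscr{A}f(t)=\int_0^tS(t-\tau)f(\tau)\,d\tau .
$$
The right side of either equation is denoted by $F(u)$. A solution is a function satisfying $u=S(t)u_0-\ii\mathscr{A}F(u)$, so that $Lu=-\ii F(u)$. Constants may depend on $n$, $s$ and the nonlinearity, but never on frequencies or on the length of the time interval.

\subsection{Main results}

The solutions in \cite{W} are measured by $\|u\|_X=\|u\|^{\rm sm}+\|u\|^{\rm max}+\|u\|^{\rm str}$, where
\begin{align*}
\|u\|^{\rm sm}&=\sum_{j=1}^n\ \sum_{k:\,|k_j|=|k|\ge20}\langle k\rangle^{1/2+1/m}\|\Box_ku\|_{L^{\infty,2}_j},\\
\|u\|^{\rm max}&=\sum_{j=1}^n\sum_k\|\Box_ku\|_{L^{m,\infty}_j},\qquad
\|u\|^{\rm str}=\sum_k\langle k\rangle^{1/m}\|\Box_ku\|_{L^\infty_tL^2_x\cap L^{m+2}_{x,t}} .
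\end{align*}

\begin{thm}\label{t1}
Let $n\ge2$, $m=2\kappa$, $s_c=1/m$, and assume $\kappa\ge2$ if $n=2$. There are $C,\delta,\eta>0$ with $C\delta\le\eta$ such that the following hold.
\begin{itemize}
\item[\rm(i)] If $\|u_0\|_{M^{s_c}_{2,1}}\le\delta$, then \eqref{model} has a solution $u\in C(\R,M^{s_c}_{2,1})$ with $\|u\|_X\le C\|u_0\|_{M^{s_c}_{2,1}}$. The map $u_0\mapsto u$ is Lipschitz into $L^\infty(\R,M^{s_c}_{2,1})$.
\item[\rm(ii)] No other solution in $C(\R,M^{s_c}_{2,1})$ with the same data satisfies $\|u\|_X\le\eta$.
\item[\rm(iii)] If $\mu=0$, $\vec\lambda\ne0$, $s<s_c$ and $T>0$, then the solution map is not $C^{m+1}$ from $M^s_{2,1}$ to $C([0,T],M^s_{2,1})$ on any neighborhood of $0$.
\end{itemize}
\end{thm}

\begin{thm}\label{t2}
Let $n,m\ge2$, $mn>4$ and $s_c=1+1/m$. Then {\rm(i)} and {\rm(ii)} hold for \eqref{dnls}--\eqref{series}, with $\|u\|_X+\sum_j\|\partial_ju\|_X$ in place of $\|u\|_X$. If $m$ is even and $F=|\partial_1u|^m\partial_1u$, the conclusion of {\rm(iii)} holds for all $s<s_c$ and $T>0$.
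\end{thm}

The condition $mn>4$, present in both theorems, is used only to bound $\|u\|^{\rm max}$ after the solution has been constructed. We therefore obtain the following result with no further work. The space $\cW^s$ is defined in Section \ref{sdual}.

\begin{thm}\label{t3}
Let $n=m=2$. Put $s_c=1/2$ for \eqref{model} with $\kappa=1$, and $s_c=3/2$ for \eqref{dnls}. If $s\ge s_c$, every sufficiently small $u_0\in M^s_{2,1}$ gives a solution in $C(\R,M^s_{2,1})$, with Lipschitz dependence on $u_0$. On each $[0,T]$ it is unique in a ball of $\cW^s$ whose radius does not depend on $T$. The ill-posedness statements above remain true for $s<s_c$.
\end{thm}

A separate result, \cite[Theorem 1.3]{W}, concerns the 2D cubic case with data in the smaller space $M^2_{1,1}\subset M^2_{2,1}$. We do not claim the additional bounds that are derived there from the integrability of the data. One of them, $u\in L^3(\R^{1+2})$, already fails for a free Gaussian, for which $\|u(t)\|_3^3\sim\langle t\rangle^{-1}$. We do not consider $n=1$.

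\subsection{Strategy of the proof}

To a wave $u$ with spectrum near $k$ we attach the quantity
$$
E(u)^2=\|u\|^2_{L^\infty_tL^2_x}+\|u\,Lu\|_{L^1_{x,t}},
$$
which bounds the mass present and the mass created. This mass travels at speed about $|k|$, so its flux through a hyperplane gives local smoothing. Applied to $u(t,x)v(t,y)$, the same inequality gives a bilinear $L^2$ estimate that gains half a derivative. We then measure a forcing term by testing it against all waves $z$ with $E(z)\le1$. With this choice the Duhamel estimate holds by definition, and two bilinear estimates recover the derivative in the nonlinearity.

It remains to see that this norm controls the Strichartz and maximal norms. Let $Z$ be one of these, and solve $Lz=-h$ backwards with $h\in Z'$. Then $E(z)^2\lesssim\|z\|_Z\|h\|_{Z'}$. Hence only the \emph{diagonal} estimate $Z'\to Z$ is needed, and it follows from the absolute value of the kernel. This observation replaces all the mixed estimates, the endpoint included.

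Section \ref{sflux} adapts known ideas. Smoothing by local conservation of mass goes back to Kato \cite{K}. Its use for products of waves is the interaction Morawetz method \cite{PV,CGT}, which was applied at unit frequency scale in \cite{IT}. Quantities like $E(u)^2$ appear in the div-curl lemma \cite{WZ}, and suprema over translations are used in \cite{IT,TZ}. Testing the forcing against waves that obey bilinear estimates is also the scheme of \cite{Be}. Our contribution is the norm obtained by dualizing $E$, together with the reduction to diagonal estimates.

\section{Linear estimates via the mass flux}\label{sflux}

Reversing time only changes the signs of the $\varepsilon_j$ and of $F$. We therefore work on $I=[0,T]$ with an arbitrary $T<\infty$, and take all space-time norms over this interval. Let
$$
\cH_k=\{u\in C^1(I,L^2):\ u(t)\text{ has spectrum in }k+[-2,2]^n\text{ for all }t\}.
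$$
If $u\in\cH_k$, then $E(u)<\infty$ and $u\in C^1(I,H^a)$ for every $a$, which justifies the computations below. We have
\begin{align}
\partial_t|u|^2=2\,{\rm Re}(\bar u\,Lu)+2\sum_j\varepsilon_j\partial_j\,{\rm Im}(\bar u\,\partial_ju). \label{mass}
\end{align}
Integrating over all of space gives
\begin{align}
E(u)^2\le\|u(t_0)\|_2^2+3\|u\,Lu\|_{L^1_{x,t}}\qquad\text{for every }t_0\in I. \label{energy}
\end{align}
Integrating over a half-space gives the next lemma, which holds in every dimension and for all signs.

\begin{lem}\label{flux}
Let $u\in\cH_k$. Let $\omega$ be a unit vector with at most two non-zero coordinates, and suppose that $V:=|\sum_j\varepsilon_j\omega_jk_j|\ge6$. Then
$$
B(u)^2:=\sup_{a\in\R}\int_I\int_{x\cdot\omega=a}|u|^2\,dS\,dt\le\frac2V\,E(u)^2 .
$$
\end{lem}
\pf Write $u=e^{\ii k\cdot x}g$, so that $g$ has spectrum in $[-2,2]^n$. The quantity $B(g)=B(u)$ is finite because $u\in C(I,H^1)$. The Fourier series of the triangular wave that equals $\xi_j$ on $[-2,2]$ gives M.~Riesz's classical formula
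$$
\partial_jg(t,x)=\frac8{\pi^2}\sum_{p\in\Z}\frac{(-1)^p}{(2p+1)^2}\,g\Big(t,x+\frac{(2p+1)\pi}4e_j\Big).
$$
The absolute values of the coefficients add up to $2$. Since $B$ is a translation invariant norm, $B(\partial_jg)\le2B(g)$.

Integrating \eqref{mass} over $I\times\{x\cdot\omega<a\}$, we find
$$
\Big|\int_I\int_{x\cdot\omega=a}\sum_j\varepsilon_j\omega_j\,{\rm Im}(\bar u\,\partial_ju)\,dS\,dt\Big|\le E(u)^2 .
$$
Now ${\rm Im}(\bar u\,\partial_ju)=k_j|g|^2+{\rm Im}(\bar g\,\partial_jg)$ and $2\sum_j|\omega_j|\le3$. Apply Cauchy--Schwarz to the second term and take the supremum in $a$. This gives $VB(u)^2\le E(u)^2+3B(u)^2$, and $V-3\ge V/2$. \eop

\begin{cor}
Let $u\in\cH_k$ and $v\in\cH_l$. Then
\begin{align}
\|u\|_{L^{\infty,2}_j}&\lesssim|k_j|^{-1/2}E(u)&&\text{if }|k_j|\ge20,\label{smooth}\\
\|uv\|_{L^2_{x,t}}&\lesssim|k-l|^{-1/2}E(u)E(v)&&\text{if }|k-l|\ge20.\label{bil}
\end{align}
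\end{cor}
\pf For \eqref{smooth}, take $\omega=e_j$. For \eqref{bil}, consider $U=u(t,x)v(t,y)$ on $I\times\R^{2n}$, with the signs $(\varepsilon,\varepsilon)$. Then $U\in\cH_{(k,l)}$ and $LU=(Lu)v+u(Lv)$, so $E(U)\le E(u)E(v)$. Choose $j$ with $|k_j-l_j|=|k-l|$, and let $x',y'$ denote the variables other than the $j$-th. Lemma \ref{flux} with $\omega=(e_j,-e_j)/\sqrt2$ yields
$$
\int_I\int_\R\|u(t,x_j,\cdot)\|^2_{L^2_{x'}}\|v(t,x_j,\cdot)\|^2_{L^2_{y'}}\,dx_j\,dt\lesssim|k-l|^{-1}E(u)^2E(v)^2 .
$$
By Bernstein's inequality in $y'$, the left side is $\gtrsim\|uv\|^2_{L^2_{x,t}}$. \eop

\section{Linear estimates via duality}\label{sdual}

For $f\in C(I,L^2)$ and $u\in\cH_k$, define
$$
\|f\|_{\cN_k}=\sup\big\{\|zf\|_{L^1_{x,t}}:\ z\in\cH_k,\ E(z)\le1\big\},\qquad
\|u\|_{\cW_k}=\|u(0)\|_2+\|Lu\|_{\cN_k}.
$$
Both satisfy the triangle inequality, and $\|f\|_{\cN_k}\le\|f\|_{L^1_tL^2_x}$. Since $E$ is homogeneous and translation invariant, for $z\in\cH_k$ and $\psi\in L^1(\R^n)$ we have
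\begin{align}
\|zf\|_{L^1_{x,t}}\le E(z)\|f\|_{\cN_k},\qquad\|\psi*f\|_{\cN_k}\le\|\psi\|_1\|f\|_{\cN_k}. \label{pair}
\end{align}

\begin{prop}\label{embed}
Let $n\ge2$, and let $u\in\cH_k$ have spectrum in $k+[-1,1]^n$. Then
\begin{align}
E(u)+\|u\|_{L^3_tL^6_x}+\|u\|_{L^p_{x,t}}&\lesssim\|u\|_{\cW_k},&&4\le p\le\infty,\label{str}\\
\|u\|_{L^{m,\infty}_j}&\lesssim\langle k\rangle^{1/m}\|u\|_{\cW_k},&&m\ge2,\ mn>4.\label{max}
\end{align}
\end{prop}
\pf By \eqref{energy} and \eqref{pair}, $E(u)^2\le3E(u)\|u\|_{\cW_k}$, which bounds $E(u)$. The $L^p$ bounds follow from those in $L^\infty_tL^2_x$ and $L^3_tL^6_x$: use H\"older for $p=4$, Bernstein for $p=\infty$, and interpolate. So it remains to prove $\|u\|_Z\lesssim A\|u\|_{\cW_k}$ for
$$
(Z,Z',A)=(L^3_tL^6_x,\ L^{3/2}_tL^{6/5}_x,\ 1)\quad\text{and}\quad(L^{m,\infty}_j,\ L^{m',1}_j,\ \langle k\rangle^{1/m}),
$$
where $1/m+1/m'=1$. For $h\in C_c^\infty((0,T)\times\R^n)$, put $z(t)=\int_t^TS(t-\tau)P_kh(\tau)\,d\tau$.

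\smallskip
{\bf Step 1.} We show that $\|z\|_Z\lesssim A^2\|h\|_{Z'}$. The kernel of $S(t)P_k$ is
$$
K(t,x)=(2\pi)^{-n}\int e^{\ii(x\cdot\xi+t|\xi|^2_\pm)}\chi(\xi-k)\,d\xi .
$$
It is bounded, and the kernel of $S(t)$ has modulus $(4\pi|t|)^{-n/2}$. Hence $|K|\lesssim\langle t\rangle^{-n/2}$. Interpolation with the $L^2$ bound gives $\|S(t)P_k\|_{L^{6/5}\to L^6}\lesssim\langle t\rangle^{-n/3}\le|t|^{-2/3}$. The Hardy--Littlewood--Sobolev inequality in $t$ now settles the first case.

For the second case, suppose first that $|x_j|\ge8\langle k\rangle|t|$. On the support of the integrand, the first $\xi_j$-derivative of the phase has modulus at least $|x_j|/2$, and the second has modulus $2|t|\le|x_j|$. Integration by parts gives $|K|\lesssim\langle x_j\rangle^{-n}$. If instead $|x_j|<8\langle k\rangle|t|$, we use $|K|\lesssim\langle t\rangle^{-n/2}$. In both regions
$$
|K(t,x)|\lesssim G(x_j):=(1+|x_j|/\langle k\rangle)^{-n/2}.
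$$
Thus $\|z\|_{L^\infty_{x',t}}\lesssim G*\|h\|_{L^1_{x',t}}$ as functions of $x_j$. Since $mn>4$, we have $\|G\|_{m/2}\sim\langle k\rangle^{2/m}$, and Young's inequality completes the step.

\smallskip
{\bf Step 2.} We have $z\in\cH_k$, $z(T)=0$ and $Lz=-P_kh$. By \eqref{energy} and Step 1,
$$
E(z)^2\le3\|z\|_Z\|P_kh\|_{Z'}\lesssim A^2\|h\|_{Z'}^2 .
$$
Let $(\cdot,\cdot)$ be the inner product of $L^2_x$. Integrating $\frac{d}{dt}(u,z)=(Lu,z)+(u,Lz)$ and using $P_ku=u$, we obtain
$$
\Big|\int_I(u,h)\,dt\Big|=\Big|(u(0),z(0))+\int_I(Lu,z)\,dt\Big|\le E(z)\|u\|_{\cW_k}\lesssim A\|h\|_{Z'}\|u\|_{\cW_k}.
$$
The supremum over $h$ gives the claim. \eop

Now set
$$
\|u\|_{\cW^s}=\sum_k\langle k\rangle^s\|\Box_ku\|_{\cW_k},\qquad\|f\|_{\cN^s}=\sum_k\langle k\rangle^s\|\Box_kf\|_{\cN_k},
$$
and let $\cW^s$ consist of all $u$ with $\Box_ku\in\cH_k$ for every $k$ and $\|u\|_{\cW^s}<\infty$. By definition,
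\begin{align}
\|S(t)u_0+\mathscr{A}f\|_{\cW^s}=\|u_0\|_{M^s_{2,1}}+\|f\|_{\cN^s}. \label{duh}
\end{align}
By \eqref{pair}, $\partial_j$ is bounded from $\cW^{s+1}$ to $\cW^s$ and from $\cN^{s+1}$ to $\cN^s$. Summing \eqref{smooth}, \eqref{str} and \eqref{max} over $k$, we see that $\cW^s$ embeds in $C(I,M^s_{2,1})$ and that
\begin{align}
\|u\|_X\lesssim\|u\|_{\cW^{1/m}}\qquad\text{if }mn>4. \label{WX}
\end{align}

\section{Proof of well-posedness in Theorems \ref{t1}--\ref{t3}}

Below, each $v_j^*$ stands for either $v_j$ or $\bar v_j$.

\begin{lem}\label{multi}
Let $n,r\ge2$, $s\ge0$ and $\gamma=\min(1,rs)$. Then, with $C$ independent of $r$,
$$
\|v_0^*\cdots v_r^*\|_{\cN^{s+\gamma}}\le C^r\prod_{j=0}^r\|v_j\|_{\cW^s}.
$$
\end{lem}
\pf Expand each $v_j$ into the blocks $w_j=\Box_{k^{(j)}}v_j$. By \eqref{str}, the expansion of the product converges absolutely in $C(I,L^2)$. In a given term, relabel the factors so that $|k^{(0)}|\le\dots\le|k^{(r)}|$. The function $\Box_k(w_0^*\cdots w_r^*)$ vanishes unless $|k-\sum_j\pm k^{(j)}|\le r+2$, where the signs are fixed by the conjugations. This leaves at most $(2r+5)^n$ values of $k$, and each satisfies
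$$
\langle k\rangle\le(r+3)\langle R\rangle,\qquad R:=\min(|k|,|k^{(r)}|).
$$
By \eqref{pair} we may discard the outer $\Box_k$. It therefore suffices to prove, for $z\in\cH_k$ with $E(z)\le1$, that
\begin{align}
\langle R\rangle^{s+\gamma}\|zw_0\cdots w_r\|_{L^1_{x,t}}\le C^r\prod_{j=0}^r\langle k^{(j)}\rangle^sa_j,\qquad a_j:=\|w_j\|_{\cW_{k^{(j)}}}. \label{block}
\end{align}
Place $w_2,\dots,w_{r-1}$ in $L^\infty_{x,t}$ by \eqref{str}. We are left with $J=\|zw_0w_1w_r\|_{L^1_{x,t}}$.

Call an index $j$ \emph{low} if $|k^{(j)}|\le R/2-20$. In that case $k^{(j)}$ is at distance at least $R/2+20$ from both $k$ and $k^{(r)}$. Otherwise $\langle k^{(j)}\rangle\gtrsim\langle R\rangle$. The index $r$ is never low. We apply \eqref{bil} and \eqref{str} in three cases.

{\it Case 1. At least two indices are low.} Then
$$
J\le\|zw_0\|_{L^2_{x,t}}\|w_1w_r\|_{L^2_{x,t}}\lesssim\langle R\rangle^{-1}a_0a_1a_r .
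$$
This gives \eqref{block} because $\gamma\le1$.

{\it Case 2. Exactly one index is low.} Then
$$
J\le\|zw_0\|_{L^2_{x,t}}\|w_1\|_{L^4_{x,t}}\|w_r\|_{L^4_{x,t}}\lesssim\langle R\rangle^{-1/2}a_0a_1a_r .
$$
The weights in \eqref{block} supply $\langle R\rangle^{rs}$. This is enough because $\gamma\le(1+rs)/2\le1/2+(r-1)s$.

{\it Case 3. No index is low.} Then
$$
J\le\|z\|_{L^\infty_tL^2_x}\|w_0\|_{L^3_tL^6_x}\|w_1\|_{L^3_tL^6_x}\|w_r\|_{L^3_tL^6_x}\lesssim a_0a_1a_r .
$$
The weights supply $\langle R\rangle^{(r+1)s}$, and $\gamma\le rs$. \eop

\noindent{\bf Existence and bounds.} Let $n,m\ge2$ and $s\ge s_c$. For \eqref{model}, apply Lemma \ref{multi} to the first term with $r=m$, where $\gamma=1$, and to the second with $r=2\nu$, where we only use $\gamma\ge0$. For \eqref{dnls}, apply it at regularity $s-1\ge1/m$ to the factors $u$ and $\partial_ju$. Here $\gamma=1$ for every $r\ge m$, and there are at most $(2n+2)^{r+1}$ monomials of degree $r+1$. Thus the series can be summed when $\|u\|_{\cW^s}$ is small. Telescoping each product, we find in both cases a $\rho>0$, independent of $T$, such that
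\begin{align}
\|F(u)-F(v)\|_{\cN^s}\le\tfrac12\|u-v\|_{\cW^s}\qquad\text{whenever }\|u\|_{\cW^s},\|v\|_{\cW^s}\le\rho. \label{contr}
\end{align}
By \eqref{duh}, any two solutions in this ball satisfy
\begin{align}
\|u-v\|_{\cW^s}\le2\|u(0)-v(0)\|_{M^s_{2,1}}. \label{lip}
\end{align}

Let $\|u_0\|_{M^s_{2,1}}\le\rho/2$. Define $u^{(0)}=0$ and $u^{(p+1)}=S(t)u_0-\ii\mathscr{A}F(u^{(p)})$. By \eqref{duh} and \eqref{contr}, this sequence is Cauchy in $\cW^s$ and bounded there by $2\|u_0\|_{M^s_{2,1}}$. Hence it converges in $C(I,M^s_{2,1})$ to some $u$. Since $M^0_{2,1}\subset L^2\cap L^\infty$, we have $F(u^{(p)})\to F(u)$ in $C(I,H^{-1})$. So $u$ is a solution, and $\Box_ku^{(p)}\to\Box_ku$ in $C^1(I,L^2)$, hence in the norm of $\cW_k$. Fatou's lemma gives $\|u\|_{\cW^s}\le2\|u_0\|_{M^s_{2,1}}$.

Neither the iterates nor the constants depend on $T$, so $u$ is global. Together with \eqref{lip}, this proves the well-posedness in Theorem \ref{t3}. If $mn>4$ and $s=s_c$, apply \eqref{WX} to $u$, and also to $\partial_ju$ in the case of \eqref{dnls}. Letting $T\to\infty$ proves (i) in Theorems \ref{t1} and \ref{t2}. \eop

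\noindent{\bf Uniqueness in $X$.} We show that a solution which is small in $X$ lies in the ball above on every unit interval. Take $T=1$ and $r\ge2$. Let $\gamma=1$ if $r\ge m$, and $\gamma=0$ otherwise. We claim that
\begin{align}
\|v_0^*\cdots v_r^*\|_{\cN^{1/m+\gamma}}\le C^r\prod_{j=0}^r\|v_j\|_X. \label{XN}
\end{align}
As before, we must bound the left side of \eqref{block}, now with $s=1/m$, and sum over the $k^{(j)}$. Put
$$
g=|w_0\cdots w_{r-1}|,\qquad b=\prod_{j<r}\Big(\|w_j\|_{L^\infty_{x,t}}+\sum_{i=1}^n\|w_j\|_{L^{m,\infty}_i}\Big).
$$
If $\gamma=0$ or $R<20$, that left side is $\lesssim b\,\langle k^{(r)}\rangle^{1/m}\|w_r\|_{L^\infty_tL^2_x}$, because $T=1$. Otherwise $r\ge m$, so H\"older's inequality gives $\|g\|_{L^{1,\infty}_i}\le b$ for every $i$. Choose $i,\ell$ with $|k_i|=|k|$ and $|k^{(r)}_\ell|=|k^{(r)}|$. Both numbers are at least $R\ge20$. Splitting the product between the two directions as in \cite{W}, and using \eqref{smooth} for $z$, we get
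$$
\|zgw_r\|_{L^1_{x,t}}\le\|zg^{1/2}\|_{L^2_{x,t}}\|g^{1/2}w_r\|_{L^2_{x,t}}\le b\,\|z\|_{L^{\infty,2}_i}\|w_r\|_{L^{\infty,2}_\ell}\lesssim b\,R^{-1/2}\|w_r\|_{L^{\infty,2}_\ell}.
$$
So the left side of \eqref{block} is $\lesssim b\,\langle k^{(r)}\rangle^{1/2+1/m}\|w_r\|_{L^{\infty,2}_\ell}$. Summation, with Bernstein's inequality for the $L^\infty$ norms, proves \eqref{XN}.

Let $u$ be a solution obeying the bound in (ii). The norm $\|\cdot\|^{\rm str}$ gives $\|u(t_0)\|_{M^{s_c}_{2,1}}\lesssim\eta$ for all $t_0$, and the equation gives $\Box_ku\in C^1_tL^2_x$. By \eqref{duh} and \eqref{XN}, $\|u(t_0+\cdot)\|_{\cW^{s_c}}\lesssim\eta$ on $[0,1]$ when $\eta$ is small. Fix $\eta$ so that this norm is at most $\rho$. By \eqref{lip}, two such solutions that agree at $t_0$ agree on $[t_0,t_0+1]$. Iteration and time reversal prove (ii). Finally, take $\delta=\min(\rho/2,\eta/C)$ with $C$ as in (i). \eop

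\section{Ill-posedness}

As in \cite{Bo,W}, we test the first nonlinear term in the Taylor expansion of the solution map. A single Galilean boost makes this term explicit. Let $m$ be even, and consider the two cases
\begin{align*}
F(u)&=\vec\lambda\cdot\nabla(|u|^mu),&&p=1,&&j\text{ chosen with }\lambda_j\ne0,\\
F(u)&=|\partial_1u|^m\partial_1u,&&p=m+1,&&j=1.
\end{align*}
In both, $s_c=p/m$. Let $s<s_c$. Suppose that a $C^{m+1}$ map $\Phi$, from a neighborhood of $0$ in $M^s_{2,1}$ to $C(I,M^s_{2,1})$, agrees with our solution map on data that are small in $M^{s_c}_{2,1}$.

Fix a Schwartz function $\psi$ and let $a\to0$ in $\R$. By \eqref{duh} and Lemma \ref{multi}, $\Phi(a\psi)=aS(t)\psi+O(|a|^{m+1})$ in $\cW^{s_c}$. Inserting this into the equation gives
$$
\Phi(a\psi)=aS(t)\psi-\ii a^{m+1}\mathscr{A}F(S(\cdot)\psi)+O(|a|^{2m+1})
$$
in $\cW^{s_c}$, hence in $C(I,M^s_{2,1})$. The coefficient of $a^{m+1}$ must equal $D^{m+1}\Phi(0)(\psi,\dots,\psi)/(m+1)!$. Therefore
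\begin{align}
\|\mathscr{A}F(S(\cdot)\psi)\|_{C(I,M^s_{2,1})}\lesssim\|\psi\|_{M^s_{2,1}}^{m+1}. \label{taylor}
\end{align}
In this section constants may depend on $\Phi$ and $T$.

Choose $\varphi\ne0$ with $\widehat\varphi\in C_c^\infty$, and put $v=S(t)\varphi$ and $w=\mathscr{A}(|v|^mv)$. Since $w(t)/t\to|\varphi|^m\varphi$ in $L^2$ as $t\to0$, there is a $t_0\in I$ with $w(t_0)\ne0$. The boost
$$
(\Gamma_Ng)(t,x)=e^{\ii Nx_j+\ii\varepsilon_jN^2t}g(t,x+2\varepsilon_jNte_j)
$$
commutes with $L$, hence with $\mathscr{A}$. It also commutes with $g\mapsto|g|^mg$, and $\nabla\Gamma_N=\Gamma_N(\nabla+\ii Ne_j)$. For $\psi=e^{\ii Nx_j}\varphi$ we thus have $S(t)\psi=\Gamma_Nv$ and
$$
\mathscr{A}F(\Gamma_Nv)=N^p\,\Gamma_N(cw+r_N),\qquad\|r_N\|_{L^\infty_tL^2_x}=O(1/N),
$$
where $c=\ii\lambda_j$ in the first case and $c=\ii$ in the second. Because $F$ is a polynomial, the spectra of $w$ and $r_N$ lie in a compact set independent of $N$. For $g$ with spectrum in a fixed compact set and $N$ large, $\|\Gamma_Ng(t)\|_{M^s_{2,1}}\sim N^s\|g(t)\|_2$. Evaluating \eqref{taylor} at $t_0$ therefore gives
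$$
N^{s+p}\lesssim N^{(m+1)s}\qquad\text{as }N\to\infty .
$$
This forces $s\ge p/m=s_c$, a contradiction. The proofs of Theorems \ref{t1}--\ref{t3} are complete. \eop

\end{document}
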